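\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\tv}{\mathbf t}

\begin{document}

\title[Free boundary minimal surfaces of every topological type]
{Free boundary minimal surfaces of every topological type in a tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every compact connected orientable surface with nonempty boundary can be embedded as a free boundary minimal surface in the regular tetrahedron, and more generally in any tetrahedron which has a plane of symmetry and no obtuse dihedral angle. In the cube all but finitely many topological types are shown to occur. Without any symmetry, a tetrahedron with no obtuse dihedral angle contains infinitely many embedded free boundary minimal surfaces of genus zero with any given number of boundary components. The surfaces are conjugate to solutions of a periodic Plateau problem with several vertical lines, whose positions are found by minimizing area.\\

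\noindent{\it Keywords}: minimal surface, free boundary, topological type, conjugate surface, periodic Plateau problem\\
{\it MSC}\,: 53A10, 49Q05
\end{abstract}

\maketitle

\section{Introduction}
A surface which divides a convex body $K\subset\R^3$ and has stationary area is minimal and meets $\partial K$ at a right angle. The simplest of these free boundary minimal surfaces are known to exist in great generality. Gr\"uter and Jost \cite{GJ} found an embedded disk in every smooth strictly convex body, Maximo, Nunes and Smith \cite{MNS} found an embedded annulus there, and Jost \cite{J} found an embedded disk in every convex polyhedron.

The {\it realization problem} asks for all the topological types of embedded free boundary minimal surfaces in $K$. Such a surface separates $K$ and is therefore orientable, so its type is given by its genus $g\geq0$ and the number $b\geq1$ of its boundary components. For the round ball the problem was posed by Fraser and Li \cite{FL}. After the work of Fraser--Schoen \cite{FS}, Carlotto--Franz--Schulz \cite{CFS} and many others, it was solved by Karpukhin, Kusner, McGrath and Stern \cite{KKMS}: every type occurs. (See \cite{PSW} for more recent examples.) Their proof optimizes Steklov eigenvalues and is tied to the ball. We know of no other convex body in $\R^3$ for which the problem has been solved.

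In this paper we solve it for a family of polyhedra. Call a polyhedron {\it nonobtuse} if its dihedral angles are $\leq90^\circ$. We prove that every type $(g,b)$ occurs in every nonobtuse tetrahedron with a plane of symmetry, in particular in the regular one (Corollary \ref{all}). In the cube every type with $g+b$ sufficiently large occurs (Corollary \ref{cube}). In an arbitrary nonobtuse tetrahedron every type of genus zero occurs infinitely often (Corollary \ref{planar}). We do not decide the finitely many remaining types in the cube, and the problem for a general convex body stays open.

Much less was known in a tetrahedron. Smyth \cite{Sm} obtained three disks as the conjugates of Plateau solutions for quadrilaterals whose edges are normal to the faces. Nitsche \cite{N2} found a more complicated surface of genus zero in the regular tetrahedron. Choe \cite{C} obtained four annuli in every nonobtuse tetrahedron and five surfaces of genus zero in each Platonic solid. Pieces of triply periodic surfaces, such as those in \cite{K}, give further special types in highly symmetric polyhedra.

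Our starting point is the idea of \cite{C}. Choe replaces Smyth's quadrilateral by a periodic polygon winding around a vertical line. The period of the conjugate surface is the flux along this line. The flux points inward when the line reaches the polygon, so by a winding number argument it vanishes for some position of the line. One movable vertical line and a degree argument had also been used by Mazet \cite{Ma} for surfaces with catenoidal ends.

We shall use $g$ vertical lines inside the polygon and $b$ vertical segments on it. Counting zeros by a degree is then of no help, because the space of $g\geq2$ distinct points in a disk has Euler characteristic zero. Instead we observe that the fluxes are the derivatives of the area with respect to the positions of the lines, and we minimize the area. A dual maximum problem shows that one more line always lowers the area, so the lines do not collide. Choe's inward flux keeps them off the polygon. For the cube there is one further period, which is removed by a concave maximization.

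Some other ingredients have precedents. The dual problem is a variational form of Calabi's correspondence \cite{Ca} between minimal and maximal graphs, and maximal graphs with isolated singularities were used for period problems by Mazet and Traizet \cite{MT}. Locating singularities by minimizing an energy is familiar from \cite{BBH}. Producing every type by a single reflection, and preventing degeneration by a strict inequality, are both features of \cite{KKMS}.

\section{Periodic Plateau problem with several lines}
Let $\Delta\subset\R^2$ be an open convex polygon with sides $\Gamma_1,\ldots,\Gamma_k$ and counterclockwise unit tangent vectors $\tau_1,\ldots,\tau_k$. Fix {\it slopes} $m_1,\ldots,m_k\geq0$, not all zero, and put
$$\nu_0=-e_3,\qquad \nu_i=\frac{\tau_i+m_ie_3}{\sqrt{1+m_i^2}}\quad(1\leq i\leq k).$$
Let $\mu$ be the measure on $\partial\Delta$ which equals $m_i\,ds$ on $\Gamma_i$. We write $\mu(\chi)=\int\chi\,d\mu$ and $|\mu|=\mu(1)$. A curve which has direction $\nu_i$ over $\Gamma_i$ climbs by $|\mu|$ in each turn. We are going to distribute this rise among the vertical lines through a finite set.

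\begin{definition}
Let $S\subset\oD$ be finite and nonempty, and let $c\in\R^S$ satisfy $\sum c_q=|\mu|$. With $\theta_q$ the polar angle at $q$, set
$$\alpha_c=\frac1{2\pi}\sum_{q\in S\cap\Delta}c_q\,d\theta_q.$$
Let $\varphi_c$ be the function of mean zero on $\partial\Delta$ with
$$d\varphi_c=\mu-\sum_{q\in S\cap\partial\Delta}c_q\delta_q-\alpha_c|_{\partial\Delta}.$$
A form $dv+\alpha_c$ is {\it admissible} for $S$ if $v\in W^{1,1}(\Delta)$ has trace $\varphi_c$; here $c$ is allowed to vary. We write it as $du$ for a multivalued function $u$, and put
$$Z=(Z_1,Z_2)=(u_y,-u_x),\qquad W=\sqrt{1+|Z|^2}.$$
Its {\it area} is $\int_\Delta W$.
\end{definition}

Thus $u$ has slope $m_i$ along $\Gamma_i$, drops by $c_q$ at $q\in S\cap\partial\Delta$, and has period $c_q$ around $q\in S\cap\Delta$. By Stokes' theorem every Lipschitz function $\chi$ on $\oD$ satisfies
\begin{equation}\label{weak}
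\int_\Delta Z\cdot\nabla\chi=\mu(\chi)-\sum_{q\in S}c_q\chi(q).
\end{equation}

If the graph $X=(x,y,u)$ is minimal and $N$ is its upward normal, the conjugate surface $X^*$ is given locally by $dX^*=N\times dX$, that is,
\begin{equation}\label{conj}
\begin{gathered}
dx_1^*=-\frac{u_xu_y\,dx+(1+u_y^2)\,dy}{W},\qquad
dx_2^*=\frac{(1+u_x^2)\,dx+u_xu_y\,dy}{W},\\
dx_3^*=\frac{u_y\,dx-u_x\,dy}{W}.
\end{gathered}
\end{equation}
It is minimal and isometric to $X$. Along a boundary curve with positively oriented unit tangent $\tv$ and inward unit conormal $n=N\times\tv$ we have
\begin{equation}\label{smyth}
dX^*(\tv)=n,\qquad dX^*(-n)=\tv.
\end{equation}
So a straight edge of $X$ becomes a curve in a plane normal to $\tv$, along which the outward conormal of $X^*$ is $\tv$. This is the principle behind \cite{Sm}.

We need four classical facts.
\begin{itemize}
\item[(F1)] A function in $BV_{\rm loc}$ which locally minimizes $\int\sqrt{1+|Du|^2}$ is an analytic solution of the minimal surface equation \cite[Chapter 14]{G}.
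\item[(F2)] Let $D$ be a bounded convex domain and $f$ a function of bounded variation on $\partial D$ with finitely many jumps. Complete its graph by vertical segments to a Jordan curve. The interior of the Douglas--Rad\'o solution for this curve is a graph over $D$ (Rad\'o's theorem; see \cite{N,Me}).
\item[(F3)] The derivative of a Douglas--Rad\'o solution with rectifiable boundary lies in the Hardy space $H^1$. Hence its conjugate is continuous on the closed disk and Green's formula holds for both maps. The solution extends analytically across every open straight boundary segment \cite{DHKW,N}.
\item[(F4)] Let $h$ be harmonic and nonconstant on a half disk and continuous on its closure. Suppose that, except at finitely many points of the diameter, $h$ is $C^1$ up to the diameter with outward derivative $\geq0$. Then $h$ has no local minimum on the open diameter. Indeed its even extension is superharmonic, isolated points being removable.
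\end{itemize}

For a $1$-Lipschitz function $\chi$ on $\oD$ define
$$J(\chi)=\int_\Delta\sqrt{1-|\nabla\chi|^2}+\mu(\chi).$$

\begin{theorem}\label{plateau}
Among the forms admissible for $S$ there is one of least area $E(S)$. It has the following properties.
\begin{itemize}
\item[(a)] $Z/W=\nabla\psi$ for a function $\psi$ which vanishes on $S$. It is the unique maximizer of $J$ among the $1$-Lipschitz functions vanishing on $S$, and $J(\psi)=E(S)$. Moreover $\psi>0$ in $\Delta\setminus S$ and $\mu(\psi)>0$.
\item[(b)] The graph of $u$, taken modulo its periods, is minimal and is the interior of a compact bordered Riemann surface $\Sigma$ of genus zero. The projection extends to a continuous map $\pi:\Sigma\to\oD$, injective over $\oD\setminus S$. The fiber $\ell_q=\pi^{-1}(q)$ is a boundary circle for $q\in S\cap\Delta$ and a boundary arc for $q\in S\cap\partial\Delta$.
\item[(c)] Call the end points of these arcs, and the points over the vertices not in $S$, {\rm corners}. Away from the corners $X$ is an analytic immersion up to the boundary, with $\tv=\nu_i$ over $\Gamma_i\setminus S$ and $\tv=\nu_0$ on each $\ell_q$. The function $W$ is locally bounded on $\oD$ away from $S$ and the vertices.
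\item[(d)] Along $\ell_q$ the conormal $n$ is horizontal. It makes one full turn monotonically if $q\in\Delta$, and it points strictly into $\Delta$ if $q\in\partial\Delta$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Existence.} For $v\in BV(\Delta)$ and $\sum c_q=|\mu|$ consider
$$I(v,c)=\int_\Delta\sqrt{1+|Dv+\alpha_c|^2}+\int_{\partial\Delta}|v-\varphi_c|\,ds.$$
The integration by parts which gave \eqref{weak} shows that $I(v,c)\geq\mu(\chi)-\sum c_q\chi(q)$ for smooth $1$-Lipschitz $\chi$. Small values of $\chi$ on $S$ can be prescribed at will, so $I\geq\varepsilon\sum|c_q|-C$ for some $\varepsilon>0$. Hence a minimizing sequence is bounded in $BV(\Delta)\times\R^S$.

Since $\alpha_c$ and $\varphi_c$ are integrable and affine in $c$, the functional is Lipschitz in $c$, uniformly in $v$. It is also lower semicontinuous in $v$ for $L^1$ convergence. To see this, extend $v$ to a larger disk by a fixed $W^{1,1}$ function with trace $\varphi_c$. Up to a constant, $I$ becomes the integral of $\sqrt{1+|Dv+\alpha_c|^2}$ over that disk, which is a supremum of continuous affine functionals. So a minimizer $(v,c)$ exists. By (F1), $u$ is analytic and its graph is minimal over $\Delta\setminus S$. In particular $v\in W^{1,1}(\Delta)$.

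{\it Boundary values.} Let $z\in\partial\Delta$ and $D=\Delta\cap B_r(z)$. Take $r$ so small that $\overline D$ contains no vertex and no point of $S$ other than possibly $z$, and such that a branch of $u$ has finite variation on the circular part of $\partial D$. Let $f$ equal $u$ on that arc and the prescribed piecewise linear values on the rest of $\partial D$. Let $w$ be the solution given by (F2). Replacing $u$ by $w$ in $D$, we get
$$\int_D\sqrt{1+|\nabla u|^2}+\int_{\partial D}|u-w|\leq\int_D\sqrt{1+|\nabla w|^2}.$$
The field $Y=\nabla w/\sqrt{1+|\nabla w|^2}$ is divergence free and $|Y|\leq1$. Hence
$$\int_D\sqrt{1+|\nabla u|^2}-\int_D\sqrt{1+|\nabla w|^2}\geq\int_DY\cdot\nabla(u-w)\geq-\int_{\partial D}|u-w|,$$
and the first inequality is strict unless $\nabla u=\nabla w$. Therefore $u=w$. So our form is admissible, and near $\partial\Delta$ the graph is a piece of a Douglas--Rad\'o solution. This provides the charts of $\Sigma$ along its outer boundary.

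The graph lies on one side of the vertical plane through any $\Gamma_i$. Apply Hopf's lemma to the distance from this plane along an open straight edge contained in it. We find that $X$ has no branch point there and that $n$ points strictly away from the plane. So the tangent plane is not vertical over $\Gamma_i\setminus S$, and $n$ points strictly into $\Delta$ along a vertical edge.

{\it Proof of {\rm (a)}.} The field $Z/W$ is curl free on $\Delta\setminus S$. Being bounded, it has no periods, so it is the gradient of a $1$-Lipschitz function $\psi$, which is $x_3^*$. The admissible forms make up an affine space in which every $c$ occurs. A variation $(\dot Z,\dot c)$ of the minimizer gives, by \eqref{weak},
$$0=\int_\Delta\dot Z\cdot\nabla\psi=-\sum\dot c_q\psi(q)\qquad{\rm whenever}\ \sum\dot c_q=0.$$
Thus $\psi$ is constant on $S$, and we take the constant to be $0$. For $|\xi|\leq1$ we have $\sqrt{1-|\xi|^2}+Z\cdot\xi\leq W$, with equality only for $\xi=Z/W$. With \eqref{weak} this gives $J(\chi)\leq E(S)$ for every $1$-Lipschitz $\chi$ vanishing on $S$, with equality only for $\chi=\psi$.

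Since $J(|\psi|)\geq J(\psi)$, we have $\psi\geq0$. Since $\mu$ is nonzero and has no atoms, \eqref{weak} shows that $Z\not\equiv0$. Hence $\mu(\psi)=\int|Z|^2/W>0$. As $\psi$ is harmonic on the graph, it is positive in $\Delta\setminus S$.

{\it Interior points of $S$.} The following argument is known for maximal graphs; compare \cite{FLS}. Over a small punctured disk at $q$ the graph modulo its period is conformally an annulus $\{r_0<|\zeta|<1\}$. On it $x,y,\psi$ are harmonic, and $(x,y,\psi)\to(q,0)$ as $|\zeta|\to r_0$. If $r_0=0$, then $\psi$ would extend harmonically with an interior minimum. So $r_0>0$. The three functions, and with them $u$, extend by reflection across the circle $\ell_q=\{|\zeta|=r_0\}$.

By Hopf's lemma the outward derivative of $\psi$ on $\ell_q$ is negative. So $X$ is an immersion there, and it maps $\ell_q$ into the vertical line through $q$. By \eqref{smyth}, $\tv=\nu_0$. In polar coordinates $\zeta=re^{i\vartheta}$ we have
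$$\pi=q+(r-r_0)\,a(\vartheta)\,n(\vartheta)+O((r-r_0)^2),\qquad a>0,$$
and the Jacobian of $\pi$ is $(r-r_0)a^2\det(n,n')+O((r-r_0)^2)$. As $\pi$ is a diffeomorphism onto the punctured disk, $n$ winds exactly once and $\det(n,n')$ does not change sign.

{\it Boundary points of $S$.} It remains to see that $c_q>0$ for $q\in S\cap\partial\Delta$. By \eqref{smyth} the outward derivative of $\psi$ along $\partial\Sigma$ is $\tv\cdot e_3$. If $c_q\leq0$, this is nonnegative near the fiber over $q$. But $\psi$ takes its minimum on that fiber, contrary to (F4).
\end{proof}

\section{Position of the lines}
Where should the lines be placed? For $q\in S$ define the {\it flux}
$$f_q=\int_{\ell_q}n\,ds.$$
It is a horizontal vector, and by \eqref{smyth} it is the increment of $X^*$ along $\ell_q$. In this section we show that moving $q$ in the direction of $f_q$ lowers $E(S)$.

\begin{lemma}\label{basic}
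Let $S,S'\subset\oD$ be finite and nonempty, and let $\psi$ belong to $S$.
\begin{itemize}
\item[(a)] $|E(S)-E(S')|\leq|\mu|\,\delta$, where $\delta$ is the Hausdorff distance of $S$ and $S'$.
\item[(b)] If $S\subset S'$, then $E(S')\leq E(S)$. The inequality is strict if $\psi$ is positive at some point of $S'$.
\item[(c)] $E(S)>|\Delta|$. If the support of $\mu$ lies within distance $\delta$ of $S$, then $E(S)\leq|\Delta|+|\mu|\,\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), the function $\chi=\max(\psi-\delta,0)$ vanishes on $S'$ and $J(\chi)\geq J(\psi)-|\mu|\delta$. Part (b) follows from the uniqueness in Theorem \ref{plateau} (a). For (c), use $E(S)=\int W$ with $Z\not\equiv0$, and then $E(S)=J(\psi)$ with $\psi\leq\delta$ on the support of $\mu$.
\end{proof}

\begin{lemma}\label{compare}
Let $\Delta'$ be a second polygon with slopes, and let $\mu',E'$ be its measure and least area. Let $\Psi:\oD\to\overline{\Delta'}$ be a smooth orientation preserving embedding, and put
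$$A(\Psi)=\int_\Delta\sqrt{(\det D\Psi)^2+|D\Psi\,Z|^2}.$$
Then
\begin{equation}\label{comp}
E'(\Psi(S))\leq A(\Psi)+|\Delta'\setminus\Psi(\Delta)|+\sup_\chi\big(\mu'(\chi)-\mu(\chi\circ\Psi)\big),
\end{equation}
where $\chi$ runs over the $1$-Lipschitz functions on $\overline{\Delta'}$ which vanish on $\Psi(S)$.
\end{lemma}
\begin{proof}
Take such a $\chi$ and write $\xi=(\nabla\chi)\circ\Psi$. By \eqref{weak},
$$\int_{\Psi(\Delta)}\sqrt{1-|\nabla\chi|^2}+\mu(\chi\circ\Psi)=\int_\Delta\Big(\det D\Psi\,\sqrt{1-|\xi|^2}+D\Psi\,Z\cdot\xi\Big).$$
This is at most $A(\Psi)$ by the Cauchy--Schwarz inequality. Now apply Theorem \ref{plateau} (a) to $\Delta'$.
\end{proof}

\begin{lemma}\label{move}
Let $q\in S$, and let $e$ be a unit vector with $q+\varepsilon e\in\oD$ for small $\varepsilon>0$. If $e\cdot f_q>0$, then moving $q$ slightly in the direction $e$ lowers $E(S)$.
\end{lemma}
\begin{proof}
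Choose $\delta$ so small that $B_{2\delta}(q)$ contains no other point of $S$ and meets only the sides which contain $q$. Let $0\leq\eta\leq1$ be smooth, supported in $B_\delta(q)$ and equal to $1$ near $q$. For small $\varepsilon\geq0$ the map
$$\Psi_\varepsilon(z)=z+\varepsilon\eta(z)e$$
embeds $\oD$ in itself, moves $q$ to $q+\varepsilon e$, and fixes the rest of $S$. Since $\det D\Psi_\varepsilon=1+\varepsilon e\cdot\nabla\eta$, the last two terms of \eqref{comp} are at most $C\varepsilon\delta$, with $C$ independent of $\varepsilon$ and $\delta$. By \eqref{conj}, Stokes' theorem and \eqref{smyth},
\begin{equation}\label{first}
\begin{aligned}
\frac d{d\varepsilon}\Big|_{0}A(\Psi_\varepsilon)&=\int_\Delta\frac{e\cdot\nabla\eta+(Z\cdot e)(Z\cdot\nabla\eta)}{W}=-\int_\Sigma d\eta\wedge d(e\cdot X^*)\\
&=-\int_{\partial\Sigma}\eta\,e\cdot n\,ds=-e\cdot f_q+O(\delta).
\end{aligned}
\end{equation}
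The error term comes from the edges over $\partial\Delta\cap B_\delta(q)$ which are not vertical. Since $A({\rm id})=E(S)$, it suffices to take first $\delta$ and then $\varepsilon$ small.
\end{proof}

\begin{definition}
Let $g,b\geq0$ and $g+b\geq1$. A {\it configuration of type} $(g,b)$ is a point
$$(q_1,\ldots,q_g;p_1,\ldots,p_b)\in\oD^{\,g}\times(\partial\Delta)^b.$$
We denote the set of its entries by $S$. The configuration is {\it stationary} if its entries are distinct, and if $e\cdot f_q\leq0$ whenever an entry $q$ can be moved in the direction $e$ within $\oD^{\,g}\times(\partial\Delta)^b$.
\end{definition}

\begin{theorem}\label{balance}
{\rm (a)} $E$ has a minimum $E_{g,b}$ among the configurations of type $(g,b)$, and every minimizer is stationary.

{\rm (b)} In a stationary configuration every $q_j$ lies in $\Delta$ and $f_{q_j}=0$. If $p_j$ lies in the interior of $\Gamma_i$, then $\nu_i\cdot f_{p_j}=0$.
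\end{theorem}
\begin{proof}
(a) The minimum exists by compactness and Lemma \ref{basic} (a). Since $\mu(\psi)>0$, there is a point of $\partial\Delta$ where $\psi>0$. If two entries of a minimizer were equal, we could send one of them to that point. This would enlarge $S$ and lower $E$, by Lemma \ref{basic} (b). The condition on the fluxes follows from Lemma \ref{move}.

(b) The first step is Choe's observation. Suppose $q_j\in\partial\Delta$, and let $e$ bisect the interior angle of $\Delta$ at $q_j$. This angle is at most $\pi$, so $e\cdot n>0$ along $\ell_{q_j}$ by Theorem \ref{plateau} (d). Then $e\cdot f_{q_j}>0$, a contradiction. Hence $q_j\in\Delta$, it can be moved in every direction, and $f_{q_j}=0$. An entry $p_j$ in the interior of $\Gamma_i$ can be moved in the directions $\pm\tau_i$. So $\tau_i\cdot f_{p_j}=0$, and $\nu_i\cdot f_{p_j}=0$ because $f_{p_j}$ is horizontal.
\end{proof}

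\section{Conjugate surface}
By an {\it embedded free boundary minimal surface} in a convex polyhedron $K$ we mean a compact connected surface of finite area which is topologically embedded in $K$ and meets $\partial K$ exactly in its boundary. Apart from finitely many boundary points lying on edges of $K$, it must be smooth, minimal, and orthogonal to the faces along its boundary.

\begin{theorem}\label{fb}
Assume that $\nu_i\cdot\nu_j\leq0$ for $0\leq i<j\leq k$, and let $S$ come from a stationary configuration of type $(g,b)$. Then $X^*$ is single valued on $\Sigma$. Normalize it by $x_3^*=\psi$. There are numbers $h_1,\ldots,h_k$ with the following properties.
\begin{itemize}
\item[(a)] $X^*$ embeds $\Sigma$ as a free boundary minimal surface in
$$K'=\{x_3\geq0\}\cap\bigcap_{i=1}^k\{(\tau_i+m_ie_3)\cdot x\leq h_i\}.$$
\item[(b)] The surface projects injectively into the plane $\{x_3=0\}$. It meets this plane in $g$ closed convex curves and $b$ arcs, all mutually disjoint.
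\item[(c)] Its area is $E(S)=\frac12\sum_ih_i|\Gamma_i|$.
\end{itemize}
\end{theorem}

\begin{proof}
The circles $\ell_{q_j}$ generate $H_1(\Sigma)$, and the periods $f_{q_j}$ of $X^*$ along them vanish. So $X^*$ is single valued. It is continuous on $\Sigma$ by (F3).

By \eqref{smyth}, $\nu_i\cdot X^*$ is constant on each edge over $\Gamma_i\setminus S$. Two consecutive such edges are joined by an arc $\ell_{p_j}$, along which $\nu_i\cdot X^*$ changes by $\nu_i\cdot f_{p_j}=0$. Hence $(\tau_i+m_ie_3)\cdot X^*$ takes a single value $h_i$ on all these edges. We say that they are of {\it kind} $i$, and that the fibers $\ell_q$ are of kind $0$. Put
$$y_0=\psi,\qquad y_i=\frac{h_i}{\sqrt{1+m_i^2}}-\nu_i\cdot X^*\quad(1\leq i\leq k).$$
The function $y_i$ is harmonic and vanishes on the boundary curves of kind $i$. Its outward derivative on a curve of kind $j$ is $-\nu_i\cdot\nu_j$. This equals $-1$ for $j=i$, so $y_i$ is not constant, and it is nonnegative for $j\neq i$. By the maximum principle and (F4), $y_i>0$ everywhere off the closed curves of kind $i$.

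Therefore $X^*$ sends the interior of $\Sigma$ into the interior of $K'$, the corners into open edges of $K'$, and the remaining boundary points into open faces. By \eqref{smyth} it meets the faces orthogonally.

For injectivity we adapt Krust's argument (see \cite{DHKW}). Let $P=(x_2^*,-x_1^*)$. By \eqref{conj},
$$DP=\frac{{\rm Id}+\nabla u\otimes\nabla u}{W}\geq\frac{\rm Id}{W}\qquad{\rm on}\ \Delta\setminus S.$$
So for interior points $p,p'\in\Sigma$ whose projections $z,z'$ are joined by a segment missing $S$,
$$(P(p)-P(p'))\cdot(z-z')\geq|z-z'|\int_{[z,z']}\frac{ds}{W}.$$
Any two points of $\Sigma$ with distinct projections are limits of such pairs. The right side stays bounded away from zero in the limit, because $W$ is locally bounded outside a finite subset of $\oD$. Hence $P$ separates points with distinct projections.

It remains to look at one fiber. The curve $X^*(\ell_q)$ is horizontal and has unit tangent $n$. If $q\in\partial\Delta$, then $n$ stays in an open half plane, so the curve is simple. If $q\in\Delta$, the curve is closed and its tangent makes one monotone turn, so it is a convex Jordan curve. This proves (a) and (b).

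Finally, the edges of kind $i\geq1$ have total length $|\Gamma_i|\sqrt{1+m_i^2}$, and $X^*\cdot\nu_0=0$ on those of kind $0$. Thus
$$2E(S)=\int_{\partial\Sigma}X^*\cdot\tv\,ds=\sum_ih_i|\Gamma_i|.\qedhere$$
\end{proof}

\begin{remark}\label{corner}
Suppose that a corner lies on an edge of $K'$ with dihedral angle $\pi/p$, where $p$ is an integer. Then $2p$ reflected copies of the surface fit together around it. They form an injective conformal harmonic map of a punctured disk, continuous at the center. The singularity is removable, and it is not a branch point since the map is injective. So the reflected surface is smooth there.
\end{remark}

\section{Tetrahedron}
The normals of a tetrahedron determine it up to homothety and translation. For this reason no further period condition appears.

\begin{theorem}\label{tetra}
Let $T$ be a nonobtuse tetrahedron and $F$ one of its faces. For all $g,b\geq0$ with $g+b\geq1$ there exists an embedded free boundary minimal surface $\Sigma_{g,b}$ in $T$ with the following properties.
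\begin{itemize}
\item[(a)] $\Sigma_{g,b}$ has genus zero and $g+1$ boundary components, and it is a graph over part of $F$.
\item[(b)] $\Sigma_{g,b}\cap F$ is the disjoint union of $g$ closed convex curves and $b$ arcs. The closed curves are components of $\partial\Sigma_{g,b}$, and the arcs lie on the remaining component.
\item[(c)] The area of $\Sigma_{g,b}$ is less than $|F|$ and is strictly increasing in $g$ and in $b$. As $g+b\to\infty$, $\Sigma_{g,b}$ converges as a varifold to $F$.
\end{itemize}
\end{theorem}

\begin{proof}
Place $F$ in $\{x_3=0\}$ and $T$ in $\{x_3\geq0\}$. Let $\Delta$ be the interior of $F$ rotated by $-90^\circ$. Then $\tau_1,\tau_2,\tau_3$ are the outward normals to the sides of $F$. Let $m_i$ be the cotangent of the dihedral angle of $T$ along the $i$th side. These slopes are nonnegative and not all zero, and $\nu_0,\ldots,\nu_3$ are the outward normals of $T$. As $T$ is nonobtuse, $\nu_i\cdot\nu_j\leq0$ for $i\neq j$.

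Apply Theorem \ref{fb} to a minimizer from Theorem \ref{balance}. The polyhedron $K'$ has the normals of $T$ and nonempty interior, so it is a translate of $\lambda T$ for some $\lambda>0$. Translating and rescaling, we obtain a surface $\Sigma_{g,b}\subset T$ which satisfies (a) and (b).

The $h_i$ are the support numbers of the base of $K'$, so $\sum h_i|\Gamma_i|=2\lambda|F|$. By Theorem \ref{fb} (c),
$$\lambda=\frac{E_{g,b}}{|F|},\qquad {\rm Area}(\Sigma_{g,b})=\frac{E_{g,b}}{\lambda^2}=\frac{|F|^2}{E_{g,b}}.$$
We have $E_{g,b}>|F|$. Adding a point of $\partial\Delta$ where $\psi>0$ shows that $E_{g+1,b}$ and $E_{g,b+1}$ are smaller than $E_{g,b}$. Spreading $g+b$ points evenly along $\partial\Delta$, we get from Lemma \ref{basic} (c)
$$\int_\Delta(W-1)=E_{g,b}-|F|\leq\frac{|\mu|\,|\partial\Delta|}{g+b}.$$
So $\lambda\to1$, and $Z\to0$ and $W\to1$ in $L^1(\Delta)$. By \eqref{conj} and Poincar\'e's inequality, a translate of $X^*$ tends in $W^{1,1}(\Delta)$ to the map $(x,y)\mapsto(-y,x,0)$. Hence every subsequential varifold limit of $\Sigma_{g,b}$ is a translate of $F$ with multiplicity one. It lies in $T$, so it is $F$.
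\end{proof}

\begin{corollary}\label{all}
Let $K$ be a nonobtuse tetrahedron with a plane of symmetry, or let $K$ be the union of any nonobtuse tetrahedron with its mirror image in a face. For all $g\geq0$ and $b\geq1$, $K$ contains an embedded free boundary minimal surface of genus $g$ with $b$ boundary components. Its area is less than twice the area of the section of $K$ by the mirror.
\end{corollary}

\begin{proof}
A plane of symmetry of a tetrahedron contains an edge and bisects the opposite edge, so it cuts $K$ into two tetrahedra. Along the section, the dihedral angles of either half are two right angles and half of a dihedral angle of $K$. The other three are dihedral angles of $K$. So in both cases $K$ is the union of a nonobtuse tetrahedron $T$ and its mirror image in a face $F$.

Let $M$ be the union of $\Sigma_{g,b}\subset T$ and its mirror image. It is an embedded free boundary minimal surface in $K$, by Schwarz reflection and, where a face of $K$ crosses the mirror, by Remark \ref{corner}. The two halves are glued along $g$ circles and $b$ arcs. Removing these arcs from the outer boundary of $\Sigma_{g,b}$ leaves $b$ arcs, each of which closes up with its mirror image. Thus $M$ is connected and orientable, has $b$ boundary components, and has Euler characteristic $2(1-g)-b$. Its genus is therefore $g$.
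\end{proof}

\begin{corollary}\label{planar}
For each $r\geq1$, every nonobtuse tetrahedron contains infinitely many noncongruent embedded free boundary minimal surfaces of genus zero with $r$ boundary components.
\end{corollary}
\begin{proof}
The surfaces $\Sigma_{r-1,b}$, $b\geq1$, have distinct areas.
\end{proof}

\section{Cube}
A diagonal plane cuts the cube into two triangular prisms. A prism is not determined up to homothety by its normals, so one more condition has to be met. We shall maximize over the shape of $\Delta$ while minimizing over the configuration.

\begin{theorem}\label{prism}
Let $K$ be a right prism over a nonobtuse triangle, and let $F$ be one of its rectangular faces. There is a number $n_K$ such that, whenever $g+b\geq n_K$, $K$ contains an embedded free boundary minimal surface with the properties {\rm (a)} and {\rm (b)} of Theorem \ref{tetra}.
\end{theorem}

\begin{proof}
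Rescale so that $F=[0,\rho]\times[0,1]\times\{0\}$, the axis of the prism is parallel to $e_2$, and $K\subset\{x_3\geq0\}$. For $t\in\mathcal I:=[\rho/2,3\rho/2]$ let $\Delta_t=(0,1)\times(0,t)$, with
$$\tau_1=e_1,\quad\tau_2=e_2,\quad\tau_3=-e_1,\quad\tau_4=-e_2.$$
Choose the slopes so that $\nu_0,\ldots,\nu_4$ are the outward normals of $K$. Then $m_2=m_4=0$, and $\nu_i\cdot\nu_j\leq0$ for $i\neq j$. The maps $\Lambda_s(x,y)=(x,sy)$ carry these rectangles, together with their measures $\mu$, into one another. For a finite set $S$ in the closed unit square let $E(t,S)$ be the least area for $\Lambda_t(S)\subset\overline{\Delta_t}$. Put
$$G(t,S)=\frac{E(t,S)}{(\rho+t)^2},\qquad G_0(t)=\frac{t}{(\rho+t)^2}.$$
On $\mathcal I$ we have $G_0''<0$, and $G_0$ has its maximum at $\rho$.

Let $Z$ be the field belonging to $(t,S)$. Lemma \ref{compare} gives
\begin{equation}\label{stretch}
E(st,S)\leq A(s):=\int_{\Delta_t}\sqrt{s^2(1+Z_2^2)+Z_1^2},\qquad A(1)=E(t,S).
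\end{equation}
For $s\in[1/3,3]$, the integrand minus $s$ and its first two derivatives in $s$ are bounded by $C|Z|^2/W\leq2C(W-1)$. Hence
\begin{equation}\label{close}
\|A(s)-st\|_{C^2[1/3,3]}\leq C\,(E(t,S)-t).
\end{equation}
By \eqref{stretch} and Lemma \ref{basic} (a), $G$ is continuous. So we may choose a configuration of type $(g,b)$ in the unit square which minimizes
$$\mathcal M(S)=\max_{t\in\mathcal I}G(t,S).$$
From now on $S$ is its set of entries, $t$ is a point where the maximum is attained, and $o(1)$ refers to $g+b\to\infty$.

{\it Step 1: $t=\rho+o(1)$.} Spreading the points along the two horizontal sides shows that $\mathcal M(S)\leq G_0(\rho)+o(1)$. So $E(\rho,S)=\rho+o(1)$. By \eqref{stretch} and \eqref{close}, applied at $\rho$, we get $E(t',S)=t'+o(1)$ uniformly for $t'\in\mathcal I$. Since $G(t,S)\geq G(\rho,S)\geq G_0(\rho)$, it follows that $t=\rho+o(1)$. In particular $t$ is an interior point of $\mathcal I$ when $g+b$ is large.

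{\it Step 2: the maximum is nondegenerate.} Let $\psi,Z,A$ belong to $(t,S)$, and put $H(s)=A(s)/(\rho+st)^2$. Then $G(st,S)\leq H(s)$, with equality at $s=1$. To bound $G$ from below, test $J$ on $\Delta_{st}$ with $\psi(x,y/s)$ if $s\geq1$, and with $s\psi(x,y/s)$ if $s\leq1$. This gives
$$E(st,S)\geq\begin{cases}
s\int_{\Delta_t}\sqrt{1-\psi_x^2-s^{-2}\psi_y^2}+\mu(\psi),& s\geq1,\\[2pt]
s\int_{\Delta_t}\sqrt{1-s^2\psi_x^2-\psi_y^2}+s\mu(\psi),& s\leq1.
\end{cases}$$
Both bounds equal $E(t,S)$ at $s=1$. Their one-sided derivatives there can be taken under the integral by monotone convergence. As $\mu(\psi)=\int W|\nabla\psi|^2$, both derivatives are equal to
$$\int_{\Delta_t}\Big(\frac1W+W\psi_y^2\Big)=\int_{\Delta_t}\frac{1+Z_2^2}{W}=A'(1).$$
Hence $G(st,S)$ is differentiable at $s=1$ with derivative $H'(1)$, and so $H'(1)=0$. By \eqref{close} and Step 1, $H(s)-G_0(st)=o(1)$ in $C^2$. For $g+b$ large there is therefore $\kappa>0$ with
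\begin{equation}\label{concave}
G(st,S)\leq H(s)\leq\mathcal M(S)-\kappa(s-1)^2\qquad{\rm for}\ st\in\mathcal I.
\end{equation}

{\it Step 3: the configuration, viewed in $\Delta_t$, is stationary.} If two entries were equal, we could send one of them to a boundary point where $\psi>0$. By Lemma \ref{basic} (b) this does not increase $G(\cdot,S)$ anywhere, and it lowers it at $t$. By \eqref{concave}, $t$ is the only maximum point. So $\mathcal M$ would decrease, which is impossible.

Suppose next that an entry $q$ can be moved in a direction $e$ with $e\cdot f_q>0$. Let $\Psi_\varepsilon$ be as in Lemma \ref{move}, and let $S_\varepsilon$ be the moved set. Apply Lemma \ref{compare} to $\Lambda_s\circ\Psi_\varepsilon$. The last two terms of \eqref{comp} are again at most $C\varepsilon\delta$. For fixed $\delta$, the function $A(\Lambda_s\circ\Psi_\varepsilon)$ is smooth in $(s,\varepsilon)$. So by \eqref{first} and \eqref{concave}, if $\delta$ is small there are $\kappa',C'>0$ with
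$$G(st,S_\varepsilon)\leq\mathcal M(S)-\kappa(s-1)^2-\kappa'\varepsilon+C'\varepsilon(|s-1|+\varepsilon)$$
for all $st\in\mathcal I$ and small $\varepsilon$. The right side is at most $\mathcal M(S)-\kappa'\varepsilon+O(\varepsilon^2)$. This again contradicts the choice of $S$.

{\it Step 4: the shape of the prism.} Theorem \ref{fb} now gives an embedded free boundary minimal surface in a prism $K'$ with the normals of $K$. The base of $K'$ is a rectangle with sides $w=h_1+h_3$ in the direction $e_1$ and $l=h_2+h_4$ in the direction $e_2$. By Theorem \ref{fb} (c),
$$2A(1)=w+lt.$$
The function $x_2^*$ equals $-h_4$ over $\Gamma_4\setminus S$ and $h_2$ over $\Gamma_2\setminus S$. Integrating \eqref{conj} along horizontal segments, we get
$$A'(1)=\int_{\Delta_t}\frac{1+u_x^2}{W}=\int_{\Delta_t}\frac{\partial x_2^*}{\partial x}=lt.$$
The equation $H'(1)=0$ reads $(\rho+t)A'(1)=2tA(1)$, that is, $w=\rho l$. Hence $K'$ is a translate of a homothetic copy of $K$.
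\end{proof}

\begin{corollary}\label{cube}
For all but finitely many pairs $(g,b)$ with $g\geq0$ and $b\geq1$, the cube contains an embedded free boundary minimal surface of genus $g$ with $b$ boundary components. The same is true of every box with a square face.
\end{corollary}
\begin{proof}
Such a box is the union of a prism over a right isosceles triangle and its mirror image in the face over the hypotenuse. Apply Theorem \ref{prism} to this face and reflect, as in the proof of Corollary \ref{all}.
\end{proof}

\begin{remark}
(a) For $(g,b)=(0,1)$ and $(1,0)$, Theorem \ref{tetra} gives a disk as in \cite{Sm} and an annulus as in \cite{C}.

(b) In a smooth strictly convex body the embedded free boundary minimal surfaces of a fixed type form a compact space \cite{FL}. The surfaces of Corollary \ref{planar} have a fixed type, but they collapse onto a face and cross its edges more and more often.

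(c) The surfaces in the cube, and the surfaces $\Sigma_{g,b}$ in a Coxeter tetrahedron, extend by reflection to smooth embedded triply periodic minimal surfaces, by Remark \ref{corner}.
\end{remark}

The following questions are left open by our method.\\

\noindent{\bf Problems.}
\begin{enumerate}
\item Does every topological type occur in the cube?
\item Does a tetrahedron without symmetry contain embedded free boundary minimal surfaces of every genus?
\item Does every topological type occur in each smooth strictly convex body with a plane of symmetry, for instance in each ellipsoid?
\item For which $(g,b)$ is the minimizing configuration of Theorem \ref{balance} unique up to relabeling and the symmetries of $(\Delta,\mu)$?
\end{enumerate}

\end{document}
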